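\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\madm}{m_{\mathrm{ADM}}}
\newcommand{\Msch}{M_{\mathrm{Sch}}}
\newcommand{\RSB}{\mathrm{RotSym}^\partial}
\newcommand{\dL}{d_{\mathcal{L}}}
\newcommand{\dF}{d_{\mathcal{F}}}
\DeclareMathOperator{\dil}{dil}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title[A conformal proof of near-equality of Penrose]{A conformal proof of the near-equality theorem for the rotationally symmetric Penrose Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Sormani proved that a rotationally symmetric manifold which almost attains equality in the Penrose Inequality is close, in Lipschitz Distance, to a Schwarzschild space with an appended cylinder. We give a short proof of their theorem. By comparing two monotone functions of one variable, we show that the manifold is conformal to an appended Schwarzschild space, with conformal factor controlled by the ratio of the two sides of the Penrose Inequality. The resulting bound is linear in the mass deficit, and the length of the cylinder is canonical. A piecewise linear change of coordinate then adjusts this length to the depth used by Lee and Sormani. Their Intrinsic Flat estimate follows as well.
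\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a complete asymptotically flat manifold with nonnegative scalar curvature, bounded by an outermost minimal hypersurface. The Riemannian Penrose Inequality bounds its ADM mass from below by the area of its boundary:
\be\label{penrose}
\madm\ \ge\ m_0:=\frac12\left(\frac{|\partial M|}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}},
\ee
where $\omega_{n-1}$ is the area of the unit $(n-1)$-sphere. Only the exterior Schwarzschild spaces attain equality. We define the \emph{deficit} $\delta$ of $M$ by $\madm=(1+\delta)m_0$, and we are concerned with the geometry of $M$ when $\delta$ is small.

In dimension three, \eqref{penrose} is due to G.\ Huisken and T.\ Ilmanen \cite{HI} for connected boundary and to H.\ Bray \cite{Bray} in general. Bray and D.\ Lee treated dimensions below eight \cite{BL}, and a recent preprint of Y.\ Bi and J.\ Zhu addresses all dimensions \cite{BZ}.

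Following their work on the Positive Mass Theorem \cite{LS-PMT}, Lee and C.\ Sormani settled the near-equality problem in rotational symmetry \cite{LS}. They showed that a small deficit allows an arbitrarily long neck at the boundary, and that nothing worse can happen. Since then B.\ Allen has studied regions foliated by inverse mean curvature flow \cite{Allen}, E.\ Schaal has studied spherically symmetric initial data sets \cite{Schaal}, and C.\ Dong has studied general $3$-manifolds \cite{Dong}. These later results concern subregions and weaker notions of convergence. The only proof we know of the global Lipschitz estimate in \cite{LS} is the original one, and the purpose of this article is to give a simpler one. The statement requires three definitions, all taken from \cite{LS}.

\begin{defn}
For $n\ge3$, the class $\RSB_n$ consists of the smooth, complete, asymptotically flat, $\mathrm{SO}(n)$-symmetric Riemannian $n$-manifolds that have nonnegative scalar curvature and a nonempty connected boundary which is an outermost, outer-minimizing minimal hypersurface.
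\end{defn}

\begin{defn}
Write $\dil(\varphi)$ for the least Lipschitz constant of a map $\varphi$. The Lipschitz Distance \cite{Gromov} between metric spaces $X$ and $Y$ is
\be
\dL(X,Y):=\inf_\varphi\left(|\log\dil(\varphi)|+|\log\dil(\varphi^{-1})|\right),
\ee
where $\varphi$ ranges over the bi-Lipschitz bijections from $X$ to $Y$.
\end{defn}

\begin{defn}
Let $\Msch(m)$ be the region outside the horizon in the $n$-dimensional Schwarzschild space of mass $m>0$. For $L\ge0$, the appended Schwarzschild space $\Msch(m,L)$ is obtained by attaching the Riemannian product $[-L,0]\times\partial\Msch(m)$ to $\Msch(m)$ along the horizon.
\end{defn}

\begin{thm}[{Lee--Sormani \cite[Theorem 1.4]{LS}}]\label{thm-main}
Given $n\ge3$ and $\epsilon>0$, there is $\delta_0>0$ such that every $M\in\RSB_n$ with $\madm\le(1+\delta_0)m_0$ satisfies
\be
\dL\big(M,\Msch(m_0,L)\big)<\epsilon,
\ee
where $L$ is the depth of $M$ (see Definition~\ref{def-depth}).
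\end{thm}

The proof in \cite{LS} realizes both spaces as hypersurfaces in $\rr^{n+1}$ and cuts them at an auxiliary radius. It projects one onto the other vertically outside the cut and horizontally inside it. The distortion is then estimated in two coordinate systems, with three cases for radial vectors and a further one for tangential vectors.

We use a conformal map instead, so that there is only one function to estimate. Theorem~\ref{thm-precise} shows that every $M\in\RSB_n$, whatever its deficit, can be identified conformally with an appended Schwarzschild space $(\Msch(m_0,\ell),\bar g)$ in such a way that
\be\label{metric-bound}
\bar g\ \le\ g\ \le\ (1+\delta)^{\frac{2}{n-2}}\,\bar g .
\ee
The proof needs no embedding and no auxiliary radius. It rests on the fact that if a nondecreasing function lies below a nonincreasing one on a half-line, then a constant separates them. To obtain Theorem~\ref{thm-main}, it only remains to stretch the cylinder from length $\ell$ to length $L$.

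As in \cite{LS}, the geometric input is that the Hawking mass lies between $m_0$ and $\madm$. Our coordinate is classical: it is the logarithm of the isotropic radius, known as the Emden--Fowler variable in the study of the Yamabe equation (see \cite{CGS}). Conformal factors were used to estimate mass by Bray and K.\ Iga \cite{BI} and to study small mass by Lee \cite{Lee}. The conformal flatness of rotationally symmetric metrics is also noted in the stability work of E.\ Bryden, M.\ Khuri and Sormani \cite{BKS}. We have not found \eqref{metric-bound} in the literature.

The map in \cite[Theorem 3.4]{LS} preserves the areas of large symmetric spheres exactly, while ours does so only approximately. This is enough to recover the second theorem of that paper, which concerns the Intrinsic Flat Distance $\dF$ of Sormani and S.\ Wenger \cite{SW}.

\begin{thm}[{Lee--Sormani \cite[Theorem 1.5]{LS}}]\label{thm-IF}
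Given $n\ge3$, $0<A_0<A_1$, $D>0$ and $\epsilon>0$, there is $\delta_0>0$ such that every $M\in\RSB_n$ with $|\partial M|=A_0$ and $\madm\le(1+\delta_0)m_0$ satisfies
\be
\dF\big(T_D(\Sigma_1)\subset M,\ T_D(\bar\Sigma_1)\subset\Msch(m_0,L)\big)<\epsilon .
\ee
Here $L$ is the depth of $M$, $\Sigma_1$ and $\bar\Sigma_1$ are the symmetric spheres of area $A_1$, and $T_D$ is the tubular neighborhood of radius $D$, with distances measured in the ambient manifold.
\end{thm}

Sections~\ref{background} and~\ref{lipschitz} contain the complete proof of Theorem~\ref{thm-main}, and Section~\ref{flat} deduces Theorem~\ref{thm-IF}. In Section~\ref{remarks} we improve the order of the error in Theorem~\ref{thm-main} from the $\delta^{1/2}$ obtained in \cite{LS} to $\delta^{3/4}$, and we comment on the definition of depth.

\section{Basic facts about $\RSB_n$}\label{background}

\subsection{Geodesic coordinates}
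Let $M\in\RSB_n$, and let $s$ be the distance to $\partial M$. Then $g=ds^2+r(s)^2g_0$, where $g_0$ is the unit round metric on $S^{n-1}$. Theorem~\ref{thm-main} and \eqref{metric-bound} are invariant under scaling, so we normalize
\be
r|_{\partial M}=1,\qquad\text{that is,}\qquad m_0=\tfrac12 .
\ee
By asymptotic flatness, $r\to\infty$ as $s\to\infty$. The mean curvature $(n-1)r_s/r$ of the symmetric spheres vanishes at $\partial M$, and it vanishes nowhere else because $\partial M$ is outermost. Hence $r_s>0$ for $s>0$.

Let
\be\label{mu}
\mu:=r^{n-2}(1-r_s^2),
\ee
which is twice the Hawking mass. It equals $1$ at $\partial M$, and its limit at infinity is $2\madm=1+\delta$; in \cite{LS} this limit is the definition of the mass. The scalar curvature is $\mathrm R=(n-1)r^{-2}\big((n-2)(1-r_s^2)-2rr_{ss}\big)$, so
\be
\mu_s=\frac{r^{n-1}r_s}{n-1}\,\mathrm R\ \ge\ 0 .
\ee
This is Geroch monotonicity, and it gives
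\be\label{pinch}
1\le\mu\le\lambda^2,\qquad\text{where }\lambda:=\sqrt{1+\delta}.
\ee

\subsection{Cylindrical coordinates}
Define a coordinate $x$, up to an additive constant, by $dx=ds/r$. Then
\be
g=r^2(dx^2+g_0).
\ee
Since $\mu>0$, we have $r_s<1$ and $r\le1+s$, so $x$ ranges over a half-line. From now on $r$ is regarded as a function of $x$, and a prime denotes $d/dx$. Put
\be
a:=\frac{n-2}{2},\qquad u:=r^a .
\ee
Then $u'=a\,u\,r_s$, and \eqref{mu} becomes
\be\label{ode}
u'=a\sqrt{u^2-\mu}.
\ee

\subsection{Appended Schwarzschild spaces}
The metric of $\Msch(m_0)$ is $(1-r^{2-n})^{-1}dr^2+r^2g_0$ with $r\ge1$. The substitution $r^a=\cosh(ax)$, $x\ge0$, turns it into $r^2(dx^2+g_0)$. The attached cylinder has metric $dx^2+g_0$. Writing $x_+=\max\{x,0\}$, we see that $\Msch(m_0,L)$ is $[-L,\infty)\times S^{n-1}$ with the metric
\be\label{model}
\bar g=\bar r(x)^2(dx^2+g_0),\qquad \bar r(x):=\big(\cosh(ax_+)\big)^{1/a}.
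\ee
Since $|\tanh|\le1$, the function $\log\bar r$ is a $1$-Lipschitz function of $x_+$.

\section{Lipschitz Estimates}\label{lipschitz}

We first recall the depth, and then prove \eqref{metric-bound} and Theorem~\ref{thm-main}.

\subsection{Depth}
The height function $z$ of $M$ is the increasing function that vanishes on $\partial M$ and satisfies $dr^2+dz^2=ds^2$. By \eqref{mu},
\be\label{height}
z'=r\sqrt{1-r_s^2}=\sqrt{\mu}\;r^{1-a}.
\ee
Let $\bar z$ be the height function of $\Msch(m_0)$, for which $\mu\equiv1$.

\begin{defn}[{\cite[Definition 3.1]{LS}}]\label{def-depth}
Let $r_\delta:=(1+\sqrt\delta)^{\frac1{n-2}}$. The \emph{depth} of $M$ is
\be
L:=z|_{r=r_\delta}-\bar z|_{\bar r=r_\delta}.
\ee
Without our normalization, $r_\delta$ and $L$ scale as lengths.
\end{defn}

In the language of \cite{LS}, the graph of $z$ in $\rr^{n+1}$ is lowered until it meets the graph of $\bar z$ at radius $r_\delta$, and $\partial M$ then lies at height $-L$. We have $L\ge0$, because $\mu\ge1$ and the slope $dz/dr=(r^{n-2}/\mu-1)^{-1/2}$ increases with $\mu$.

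\subsection{Proof of Theorem~\ref{thm-main}}
The main step is the following comparison, which does not involve the depth and does not require $\delta$ to be small.

\begin{thm}\label{thm-precise}
Let $M\in\RSB_n$ be normalized as above. The additive constant in $x$ can be chosen so that $\partial M=\{x=-\ell\}$ for some $\ell\ge0$, and
\be\label{key}
\cosh(ax_+)\ \le\ u\ \le\ \lambda\cosh(ax_+)\qquad\text{for all }x\ge-\ell .
\ee
\end{thm}

The coordinates then identify $M$ conformally with $\Msch(m_0,\ell)$. Raising \eqref{key} to the power $2/a$ gives \eqref{metric-bound}.

\begin{proof}
Consider the functions
\be
F:=\arccosh(u)-ax,\qquad G:=\arccosh(u/\lambda)-ax,
\ee
where $F$ is defined everywhere and $G$ is defined on the half-line on which $u>\lambda$. By \eqref{ode} and \eqref{pinch}, away from the boundary,
\be
F'=a\sqrt{\frac{u^2-\mu}{u^2-1}}-a\le0,
\qquad
G'=a\sqrt{\frac{u^2-\mu}{u^2-\lambda^2}}-a\ge0 .
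\ee
So $F$ is nonincreasing and $G$ is nondecreasing, while clearly $G\le F$. Therefore $F$ has a finite limit at infinity. Choose the constant in $x$ so that this limit is zero. Then
\be
G\le0\le F .
\ee
At $\partial M$ we have $u=1$, so $F\ge0$ says that $x\le0$ there. In general, $F\ge0$ and $u\ge1$ give the lower bound in \eqref{key}. The upper bound follows from $G\le0$ where $u>\lambda$, and it is trivial where $u\le\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We must replace $\ell$ by $L$. Assume $\delta<1$, and write $o(1)$ for quantities that tend to zero with $\delta$, uniformly in $M$.

Let $x_\delta$ and $\bar x_\delta\ge0$ be given by $r(x_\delta)=\bar r(\bar x_\delta)=r_\delta$. By \eqref{key} we have $r(0)\le r_\delta\le r(\bar x_\delta)$, so
\be
0\le x_\delta\le\bar x_\delta=o(1).
\ee
By \eqref{height} and \eqref{pinch}, both $z'$ and $\bar z'$ equal $1+o(1)$ at radii up to $r_\delta$. Let $q$ be the mean value of $z'$ over $[-\ell,0]$, with $q=1$ if $\ell=0$. The definition of depth then reads
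\be\label{qc}
L=q\ell+c,\qquad q=1+o(1),\qquad c:=\int_0^{x_\delta}z'\,dx-\int_0^{\bar x_\delta}\bar z'\,dx=o(1).
\ee

Set $f(x)=qx-c$ for $x\le0$ and $f(x)=x-c$ for $x\ge0$. Then $f$ maps $[-\ell,\infty)$ bijectively onto $[-L,\infty)$. Hence $\varphi(x,\theta):=(f(x),\theta)$ is a bijection from $M$ to $\Msch(m_0,L)$, and
\be
\varphi^*\bar g=\bar r(f(x))^2\big(f'(x)^2dx^2+g_0\big).
\ee
Here $f'$ is $q$ or $1$. Moreover $|\log\bar r(f(x))-\log\bar r(x)|\le|f(x)_+-x_+|\le|c|$. Combining these facts with \eqref{metric-bound} gives
\be\label{eta}
e^{-2\eta}g\le\varphi^*\bar g\le e^{2\eta}g,
\qquad
\eta:=\frac{\log(1+\delta)}{n-2}+|\log q|+|c| .
\ee
Thus $\varphi$ changes lengths of curves, and hence distances, by factors between $e^{-\eta}$ and $e^{\eta}$. We conclude that $\dL\big(M,\Msch(m_0,L)\big)\le2\eta=o(1)$.
\end{proof}

\section{Intrinsic Flat Distance}\label{flat}

\subsection{Review of the Intrinsic Flat Distance}
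We consider compact oriented $n$-dimensional regions in Riemannian manifolds, each with its ambient distance. Besides the triangle inequality, we need two properties of $\dF$ from \cite{SW}. First, if $U$ and $V$ lie in the same oriented manifold, then by the definition of $\dF$,
\be\label{IF1}
\dF(U,V)\le\vol(U\setminus V)+\vol(V\setminus U).
\ee
Second, suppose that $\varphi:U\to V$ is an orientation preserving bi-Lipschitz bijection, and put $\Lambda=\exp\big(|\log\dil(\varphi)|+|\log\dil(\varphi^{-1})|\big)$. Then
\be\label{IF2}
\dF(U,V)\le\tfrac{n+1}{2}\,\Lambda^{n-1}(\Lambda-1)\max\{\diam U,\diam V\}\big(\vol(U)+|\partial U|\big).
\ee
See \cite[Section 5, in particular Theorem 5.6]{SW}. This is also the estimate used in \cite{LS}.

\subsection{Intrinsic Flat Estimates}

\begin{proof}[Proof of Theorem~\ref{thm-IF}]
We return to the original scale, and we allow $o(1)$ to depend on $n$, $A_0$, $A_1$ and $D$. Let $\varphi$ be the map in \eqref{eta}. The symmetric sphere $\varphi(\Sigma_1)$ has area $A_1+o(1)$. Since $A_1>A_0$ and area increases strictly along $\Msch(m_0)$, this sphere lies at distance $o(1)$ from $\bar\Sigma_1$. The annulus $U:=\varphi(T_D(\Sigma_1))$ therefore satisfies
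\be
T_{D-o(1)}(\bar\Sigma_1)\subset U\subset T_{D+o(1)}(\bar\Sigma_1).
\ee
The radius of the symmetric spheres is a $1$-Lipschitz function, so it is bounded on $T_{D+1}(\bar\Sigma_1)$ independently of $L$. Hence \eqref{IF1} gives $\dF(U,T_D(\bar\Sigma_1))=o(1)$. For the same reason, the diameter, volume and boundary area of $U$ are uniformly bounded, and by \eqref{eta} so are those of $T_D(\Sigma_1)$. Hence \eqref{IF2} gives $\dF(T_D(\Sigma_1),U)=o(1)$. The triangle inequality completes the proof.
\end{proof}

\section{Further Remarks}\label{remarks}

Nothing in this section is needed for the proofs above. The first subsection makes the dependence on $\delta$ explicit, and the second compares $\ell$ with the depth. We again normalize $r|_{\partial M}=1$.

\subsection{Explicit Rates}
The bound in \cite[Theorem 3.4]{LS} is of order $\delta^{1/2}$ as $\delta\to0$. The conformal comparison gives a better order for either length of cylinder.

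\begin{prop}
Every $M\in\RSB_n$ satisfies
\be\label{linear}
\dL\big(M,\Msch(m_0,\ell)\big)\le\frac{\log(1+\delta)}{n-2}.
\ee
If $\delta<1$, then also $\dL\big(M,\Msch(m_0,L)\big)\le16\,\delta^{3/4}$.
\end{prop}

\begin{proof}
The two metrics in \eqref{metric-bound} agree along the boundary. So the identification of $M$ with $\Msch(m_0,\ell)$ has dilation exactly $1$, and its inverse has dilation between $1$ and $(1+\delta)^{1/(n-2)}$. This proves \eqref{linear}.

For the second bound we estimate $q$ and $c$ in \eqref{qc}. By \eqref{height}, $z'=\sqrt\mu\,u^{1/a-1}$, and $|1/a-1|\le1$. So for any $b\ge\lambda$ we have $b^{-1}\le z'\le b^2$ wherever $u\le b$, and likewise for $\bar z'$. Taking $b=\lambda$ and using \eqref{key} on $[-\ell,0]$ gives $|\log q|\le\delta$. Taking $b^2=1+\sqrt\delta$ gives
\be
|c|\le(\bar x_\delta-x_\delta)+2\sqrt\delta\,\bar x_\delta .
\ee
Now $\sinh(a\bar x_\delta)=\delta^{1/4}$, while the upper bound in \eqref{key} yields
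\be
\sinh^2(ax_\delta)\ge\frac{1+\sqrt\delta}{1+\delta}-1\ge\sqrt\delta\,(1-\sqrt\delta)^2 .
\ee
Since the derivative of $\sinh$ is at least $1$, it follows that $a\bar x_\delta\le\delta^{1/4}$ and $a(\bar x_\delta-x_\delta)\le\delta^{3/4}$. Hence $|c|\le3\delta^{3/4}/a\le6\delta^{3/4}$, and $2\eta\le16\,\delta^{3/4}$ in \eqref{eta}.
\end{proof}

\subsection{A Canonical Depth}
Lee and Sormani point out that their depth depends on an arbitrary choice of the radius $r_\delta$ \cite[Remark 3.2]{LS}. The length $\ell$ involves no such choice. The normalization $F\to0$ says exactly that
\be
\ell=\lim_{S\to\infty}\left(\int_0^S\frac{ds}{r}-\frac1a\arccosh\big(r^a|_{s=S}\big)\right).
\ee
Thus $\ell$ is the amount by which $M$ is conformally longer than $\Msch(m_0)$, when both are measured from the horizon out to large spheres of equal area. Our proof of Theorem~\ref{thm-main} used only that $(1+\delta)^{1/(n-2)}\le r_\delta=1+o(1)$. Every radius in this range therefore defines a depth that is related to $\ell$ by \eqref{qc}, and Theorem~\ref{thm-main} holds for each of them.

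\end{document}
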